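\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\def\e{\mathrm e}
\def\im{\mathrm i}
\def\di{\mathrm d}
\def\R{\mathbb R}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Estimating complex eigenvalues via a finite detour]{Estimating complex eigenvalues of a perturbed harmonic oscillator via a finite detour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short elementary proof is given of Schenker's theorem that the eigenvalues of $-\partial_x^2+x^2+\im\gamma/(1+|x|^\kappa)$ have real part at least $C_\kappa|\gamma|^{2/(\kappa+2)}$. It covers all $\kappa>0$ and all real $\gamma$, with an explicit constant. The eigenvalue equation is integrated along a broken line that leaves the real axis and then returns to it. No analytic perturbation theory, asymptotics of solutions or semi-classical localization is needed.
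\end{abstract}
\maketitle

\section{Introduction}

This note concerns a question raised by Villani \cite{Villani} as a test case for hypocoercivity. Given a bounded function $f:\R\to\R$, how quickly do the eigenvalues of
\begin{equation}\label{eq:L}
L_\gamma \ = \ -\partial_x^2+x^2+\im\gamma f(x)
\end{equation}
move to the right as $|\gamma|\to\infty$? Here $L_\gamma$ acts in $L^2(\R)$ with domain $\{\psi\in H^2(\R): x^2\psi\in L^2(\R)\}$. Schenker \cite[Theorem 1.2]{Schenker} obtained a lower bound for the family
\begin{equation}\label{eq:f}
f(x) \ = \ \frac{1}{1+|x|^\kappa},\qquad \kappa>0.
\end{equation}
Our aim is to give a simpler proof of his theorem, in the following explicit form.

\begin{thm}\label{thm:main}
Let $\kappa>0$ and $\gamma\in\R$, and let $f$ be given by \eqref{eq:f}. Every eigenvalue $\lambda$ of $L_\gamma$ satisfies
$$
\Re\lambda \ \ge \ C_\kappa\,|\gamma|^{2/(\kappa+2)},\qquad\text{where}\quad C_\kappa=\frac1{12}\cos\frac{\pi}{\kappa+2}>0 .
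$$
\end{thm}

\begin{rems}
1) As a bounded perturbation of the harmonic oscillator, $L_\gamma$ has compact resolvent, so the bound applies to its whole spectrum.
2) The normalization \eqref{eq:L} is that of the abstract and the proof in \cite{Schenker}. Villani's question, as quoted there, is phrased for $L_\gamma-1$. For that operator the theorem gives the same bound with constant $C_\kappa/2$ as soon as $C_\kappa|\gamma|^{2/(\kappa+2)}\ge2$. Smaller values of $|\gamma|$ are discussed at the end of the note.
\end{rems}

The smallest real part of an eigenvalue is the exponential rate at which $\|\e^{-tL_\gamma}\|$ decays for large $t$. The theorem thus measures how much the conservative term $\im\gamma f$ speeds up dissipation. Gallagher, Gallay and Nier \cite{GGN} studied this effect in detail. For $f(x)=(1+x^2)^{-k/2}$ and $\gamma\ge1$ they proved $\Re\lambda\ge C\gamma^{\min\{1/2,\,2/(k+2)\}}$ \cite[Proposition 1.9]{GGN}, which includes the case $\kappa=2$ of \eqref{eq:f}. Their proof, like Schenker's, combines a complex deformation of the operator with a localization argument. Li, Wei and Zhang \cite{LWZ} carried the deformation method over to the Oseen vortex operator, from which the model originates. More recently, Arnaiz, Bony and Michel \cite{ABM} determined the asymptotics of the leftmost eigenvalues of $-h^2\Delta+\im V$. They work on bounded domains, whereas here the decay of $f$ at infinity also plays a part.

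Let us recall where the difficulty lies. Pairing $L_\gamma\psi=\lambda\psi$ with $\psi$ and taking real parts eliminates $\gamma$ and gives only $\Re\lambda\ge1$. The idea of \cite{GGN,Schenker}, which we keep, is to make the same computation on a ray $z=s\e^{\im\theta}$. There $\im\gamma f$ has a large positive real part. To integrate by parts on the whole ray, however, one needs an eigenfunction that decays along it. In \cite{Schenker} this is arranged by showing that the dilated operators come from a holomorphic family of closed sectorial forms, and deducing from Kato's theory that they are isospectral. The real part of the dilated operator is then estimated by IMS localization and comparison with an anharmonic oscillator.

Our observation is that decay along the ray is not needed. We stop at a finite point $R\e^{\im\theta}$, and ask only for the \emph{sign} of the boundary term there. That sign is found by walking back to the real axis, where the eigenfunction is square integrable by assumption. If $R$ is large, then $z^2$ dominates the potential all along the way back, and the boundary term is monotone.

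The identity behind this monotonicity is Hille's Green's transform \cite{Hille22}, \cite[\S11.3]{Hille}, a classical tool for finding zero-free regions of solutions. Shin \cite{Shin} used it along line segments for that purpose. He also integrated along infinite rays to confine the eigenvalues of $\mathcal{PT}$-symmetric oscillators to a sector, taking the decay on those rays from the asymptotic theory of equations with polynomial coefficients. Complex deformations with fixed endpoints have been used as well, for instance by J\'ez\'equel and Wang \cite{JW} for the Orr--Sommerfeld equation.

The proof has two steps:
\begin{enumerate}
\item The detour bounds $\Re\lambda$ from below by a real Rayleigh quotient on a finite interval $[0,R]$.
\item The potential in this quotient is at least $\frac14\ell^{-2}$ outside an interval of length $\ell=|\gamma|^{-1/(\kappa+2)}$. By the Cauchy--Schwarz inequality, the quotient is then at least $\frac1{12}\ell^{-2}$.
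\end{enumerate}
Besides Gronwall's inequality, we use one textbook fact about differential equations (see, e.g., \cite{Hille}): \emph{if $q$ is holomorphic on a simply connected domain, then $\psi''=q\psi$ has a holomorphic solution on that domain with any prescribed values of $\psi$ and $\psi'$ at one point.}

\section{Proof}

Complex conjugation exchanges $L_\gamma$ and $L_{-\gamma}$, and $L_0\ge0$, so we may assume $\gamma>0$. Set
$$
\theta=\frac{\pi}{2\kappa+4},\qquad c=\cos(2\theta)=\sin(\kappa\theta)>0,\qquad V(s)=s^2+\frac{\gamma s^\kappa}{(1+s^\kappa)^2}.
$$
The two expressions for $c$ agree because $2\theta+\kappa\theta=\pi/2$.

\begin{lem}\label{lem:detour}
If $\lambda$ is an eigenvalue of $L_\gamma$, there is a function $\phi\in C^1([0,\infty))$, not identically zero, such that for all sufficiently large $R$
\begin{equation}\label{eq:rayleigh}
c\int_0^R\left(|\phi'|^2+V|\phi|^2\right)\di s \ \le \ \Re\lambda\int_0^R|\phi|^2\,\di s .
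\end{equation}
\end{lem}

\begin{proof}
Since $f$ is even, we can choose an eigenfunction $\psi$ that is even or odd. Then $\psi\in C^2(\R)$, both $\psi$ and $\psi'$ are in $L^2(\R)$, and $\psi'(0)\overline{\psi(0)}=0$. On $(0,\infty)$ we have
$$
\psi''=q\psi,\qquad q(z)=z^2+\frac{\im\gamma}{1+z^\kappa}-\lambda .
$$
In the sector $S=\{z\ne0:|\arg z|<2\theta\}$ the principal branch of $z^\kappa$ satisfies $|\arg z^\kappa|<2\kappa\theta<\pi$, so $1+z^\kappa$ is bounded away from zero. Thus $q$ is holomorphic in $S$ and
$$
M \ = \ \sup_{z\in S}|q(z)-z^2| \ < \ \infty .
$$
In particular, $\psi$ extends from $(0,\infty)$ to a holomorphic solution in $S$. Let $\phi(s)=\psi(s\e^{\im\theta})$. By the identity theorem, $\phi\not\equiv0$.

To see what happens at the vertex, note that $Y=(\psi,\psi')$ satisfies $|Y'|\le(M+1)|Y|$ for $z\in S$ with $|z|\le1$. Gronwall's inequality on the circular arc from $s$ to $s\e^{\im\theta}$ gives
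$$
|Y(s\e^{\im\theta})-Y(s)| \ \le \ \bigl(\e^{(M+1)\theta s}-1\bigr)|Y(s)|,\qquad 0<s\le1.
$$
Hence $Y(s\e^{\im\theta})\to Y(0)$ as $s\downarrow0$, and $\phi\in C^1([0,\infty))$.

Now consider the boundary term
$$
E(z) \ = \ \Re\left(\e^{-\im\theta}\,\psi'(z)\,\overline{\psi(z)}\right),
$$
which vanishes at $z=0$. Along any segment $z=z_0+s\e^{\im\alpha}$ in $S$, the product rule and $\psi''=q\psi$ give
\begin{equation}\label{eq:green}
\frac{\di E}{\di s} \ = \ \cos(\theta+\alpha)\,|\psi'|^2+\Re\left(\e^{\im(\alpha-\theta)}q\right)|\psi|^2 .
\end{equation}
We apply this on the broken line
$$
0\ \xrightarrow{\ \alpha=\theta\ }\ R\e^{\im\theta}\ \xrightarrow{\ \alpha=-\theta\ }\ 2R\cos\theta\ \xrightarrow{\ \alpha=0\ }\ +\infty ,
$$
where $R$ is any number with $R\cos\theta\ge\sqrt{M/c}$.

On the last two pieces, $0\le\arg z\le\theta$ and $|z|\ge\Re z\ge R\cos\theta$. The argument of $\e^{\im(\alpha-\theta)}z^2$ therefore lies in $[-2\theta,\theta]$, and
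$$
\Re\left(\e^{\im(\alpha-\theta)}q(z)\right) \ \ge \ c|z|^2-M \ \ge \ 0 .
$$
Since also $\cos(\theta+\alpha)>0$, the function $E$ is non-decreasing all the way from $R\e^{\im\theta}$ to $+\infty$. But $E$ is integrable on the real axis, because $\psi,\psi'\in L^2(\R)$. This forces
\begin{equation}\label{eq:sign}
E(R\e^{\im\theta}) \ \le \ 0 .
\end{equation}

On the first piece $\alpha=\theta$, and
$$
\Re q(s\e^{\im\theta}) \ = \ \cos(2\theta)\,s^2+\frac{\gamma\sin(\kappa\theta)\,s^\kappa}{|1+\e^{\im\kappa\theta}s^\kappa|^2}-\Re\lambda \ \ge \ cV(s)-\Re\lambda .
$$
Integrating \eqref{eq:green} and using $E(0)=0$, we obtain
$$
E(R\e^{\im\theta}) \ \ge \ \int_0^R\left(c|\phi'|^2+(cV-\Re\lambda)|\phi|^2\right)\di s .
$$
Together with \eqref{eq:sign}, this is \eqref{eq:rayleigh}.
\end{proof}

\subsection{Analysis of the Rayleigh quotient}
Let $\ell=\gamma^{-1/(\kappa+2)}$, so that $\gamma\ell^\kappa=\ell^{-2}$. Since $1+s^\kappa\le2\max(1,s^\kappa)$, we have $V(s)\ge s^2+\frac\gamma4\min(s,1/s)^\kappa$. If $s\ge\ell$, then either $s\ge1/\ell$ or $\min(s,1/s)\ge\ell$. In both cases
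\begin{equation}\label{eq:V}
V(s) \ \ge \ \frac1{4\ell^2}\qquad(s\ge\ell).
\end{equation}

Take $\phi$ from Lemma \ref{lem:detour}, and fix $R\ge2\ell$ so large that \eqref{eq:rayleigh} holds and $\int_0^R|\phi|^2>0$. For $0\le s\le\ell$, write $\phi(s)=\phi(s+\ell)-\int_s^{s+\ell}\phi'$. The Cauchy--Schwarz inequality gives
$$
|\phi(s)|^2 \ \le \ 2|\phi(s+\ell)|^2+2\ell\int_0^R|\phi'|^2 .
$$
Integrate over $0\le s\le\ell$ and add $\int_\ell^R|\phi|^2$ to both sides. By \eqref{eq:V} and $V\ge0$,
$$
\int_0^R|\phi|^2 \ \le \ 3\int_\ell^R|\phi|^2+2\ell^2\int_0^R|\phi'|^2 \ \le \ 12\,\ell^2\int_0^R\left(|\phi'|^2+V|\phi|^2\right).
$$
Comparing with \eqref{eq:rayleigh}, we conclude that
$$
\Re\lambda \ \ge \ \frac{c}{12\,\ell^2} \ = \ C_\kappa\,\gamma^{2/(\kappa+2)} .
$$
This proves Theorem \ref{thm:main}. \qed

\begin{rems}
1) For the shifted operator $L_\gamma-1$, no bound of this form can hold near $\gamma=0$. Indeed, the simple eigenvalue $0$ of $L_0-1$ moves by $O(|\gamma|)$, while $2/(\kappa+2)<1$. The bound does hold on $|\gamma|\ge\gamma_0$ for every $\gamma_0>0$, with a constant depending on $\kappa$ and $\gamma_0$. In view of the theorem and of $\Re\lambda\ge1$, it is enough to exclude a sequence $\gamma_n\to\gamma\neq0$ with normalized eigenfunctions $\psi_n$ such that $\Re\lambda_n=\ip{\psi_n,L_0\psi_n}\to1$. By the spectral gap of $L_0$, such $\psi_n$ would converge in $L^2$, after a change of phases, to the Gaussian ground state $g$. Then $\Im\lambda_n\to\gamma\ip{g,fg}$, and the distributional limit of the eigenvalue equation would read $fg=\ip{g,fg}g$. This is impossible, since $f$ is not constant.

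2) The same proof gives the bound of \cite{GGN} quoted in the introduction. Let $f(z)=(1+z^2)^{-k/2}$ with $k>0$, and take $\theta=\pi/(2k+4)$. Then $f$ is bounded and holomorphic in $S$, so \eqref{eq:sign} holds as before. With $w=1+s^2\e^{2\im\theta}$, the function $\Re(\im f(s\e^{\im\theta}))=|w|^{-k/2}\sin(\frac k2\arg w)$ is positive for $s>0$, of exact order $s^2$ at zero and of exact order $s^{-k}$ at infinity. Hence \eqref{eq:rayleigh} holds with $V(s)=s^2+\gamma\min(s^2,s^{-k})$ and some $c>0$ depending only on $k$. For $\gamma\ge1$ this $V$ satisfies \eqref{eq:V} with $\ell^{-2}=\gamma^{\min\{1/2,\,2/(k+2)\}}$, and the rest is unchanged.
\end{rems}

\begin{thebibliography}{9}

\bibitem{ABM} V.~Arnaiz, J.-F.~Bony and L.~Michel, \emph{Semiclassical Schr\"odinger operators with purely imaginary potential}, preprint (2026), arXiv:2607.07301.

\bibitem{GGN} I.~Gallagher, Th.~Gallay and F.~Nier, \emph{Spectral asymptotics for large skew-symmetric perturbations of the harmonic oscillator}, Int. Math. Res. Not. (2009), 2147--2199; arXiv:0809.0574.

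\bibitem{Hille22} E.~Hille, \emph{Oscillation theorems in the complex domain}, Trans. Amer. Math. Soc. \textbf{23} (1922), 350--385.

\bibitem{Hille} E.~Hille, \emph{Lectures on Ordinary Differential Equations}, Addison-Wesley, 1969.

\bibitem{JW} M.~J\'ez\'equel and J.~Wang, \emph{Orr--Sommerfeld equation and complex deformation}, preprint (2025).

\bibitem{LWZ} T.~Li, D.~Wei and Z.~Zhang, \emph{Pseudospectral and spectral bounds for the Oseen vortices operator}, arXiv:1701.06269.

\bibitem{Schenker} J.~H.~Schenker, \emph{Estimating complex eigenvalues of non-self-adjoint Schr\"odinger operators via complex dilations}, arXiv:1007.3552.

\bibitem{Shin} K.~C.~Shin, \emph{On the eigenproblems of $\mathcal{PT}$-symmetric oscillators}, J. Math. Phys. \textbf{42} (2001), 2513--2530; arXiv:math-ph/0007006.

\bibitem{Villani} C.~Villani, \emph{Hypocoercive diffusion operators}, International Congress of Mathematicians, Vol.~III, Eur. Math. Soc., Z\"urich, 2006, 473--498.

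\end{thebibliography}

\end{document}
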